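# Classification of Lattice Equations with the Consistency around a Broken Cube Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistency around a broken cube (CABC) property has been verified for Hirota's discrete KdV equation and for the lattice sine-Gordon equation. We determine all quad-equations that have a nondegenerate CABC system, allowing arbitrary dependence of the coefficients on the lattice site. Exactly three families admit such a system with a spectral parameter: the two known equations, and a third that alternates between them in a checkerboard pattern. We give one Lax pair for all three and prove that its parameter cannot be removed. For autonomous systems a much weaker hypothesis suffices, and it adds only the discrete Lotka–Volterra equation. We also show that the tetrahedron property always follows from the CABC property.

## 1 Introduction

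The non-autonomous lattice sine-Gordon (lsG) equation [11]
$$
\frac{u_{l+1,m+1}}{u_{l,m}}=\frac{p_{l+1}-q_mu_{l+1,m}}{q_m-p_{l+1}u_{l+1,m}}\cdot\frac{q_{m+1}-p_lu_{l,m+1}}{p_l-q_{m+1}u_{l,m+1}} \tag{1.1}
$$
and the non-autonomous form of Hirota's discrete KdV (dKdV) equation [15]
$$
u_{l+1,m+1}-u_{l,m}=\frac{q_{m+1}-p_l}{u_{l,m+1}}-\frac{q_m-p_{l+1}}{u_{l+1,m}} \tag{1.2}
$$
are integrable equations on $\mathbb Z^2$ that lie outside the lists [1, 2, 5] of equations consistent around a cube.

Joshi and Nakazono [10] introduced the CABC property and established it for (1.2) and for the autonomous case of (1.1). Nakazono [12] extended it to (1.1), derived two Lax pairs, and proposed looking for further equations of this kind. In [13] he found another CABC system for (1.2) and used these systems to construct consistent cubes of the usual type.

All of these results verify explicitly given systems. Hay [7] classified a different class, namely $2\times2$ Lax pairs with separable entries. We know of no classification of the CABC property, and the purpose of this paper is to give one.

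We borrow two ideas. The first is to read face equations as Möbius transformations [4, 14]. The second is geometric. In the sine-Gordon case our key relation (3.3) describes a complexified spherical four-bar linkage, and its solutions are the isograms known from flexible polyhedra [9] and discrete K-surfaces [3]. The proofs do not rely on these works.

### 1.1 Main results

A CABC system consists of equations $\mathsf A,\mathsf S,\mathsf B,\mathsf C$ for $u_{l,m}$ and an auxiliary variable $v_{l,m}$; see Appendix A. The shift notation is explained in Section 1.2.

**Definition 1.1.** A *constant solution* of a set of equations $\mathsf B_{l,m}$, $\mathsf C_{l,m}$ is a choice of their $v$-variables in $\mathbb P^1$ that satisfies them identically in $u$. A CABC system is

- *nondegenerate* if no single $\mathsf B_{l,m}$ and no pair $\mathsf C_{l-1,m},\mathsf C_{l,m}$ has a constant solution;
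- *weakly nondegenerate* if no entire column $\{\mathsf B_{l,m}\}_{m\in\mathbb Z}$ and no entire row $\{\mathsf C_{l,m}\}_{l\in\mathbb Z}$ has one.

Remark 2.4 shows that a condition of this kind is needed, and that the first system of [12] satisfies it.

Let $\varepsilon=\varepsilon_{l,m}\in\{0,1\}$ depend only on the parity of $l+m$, and put $\delta=\varepsilon\bar\varepsilon$. Consider the equation
$$
\frac{\hat u-u}{1-\varepsilon u\hat u}=\frac{\tilde c\,\bar u-\bar c\,\tilde u}{\bar u\tilde u-\varepsilon\bar c\tilde c},\qquad c_{l,m}=\frac{q_m-p_l}{1-\delta p_lq_m}, \tag{1.3}
$$
where $(q_m-p_l)(1-\delta p_lq_m)(1-\delta p_l^2)(1-\delta q_m^2)\ne0$ for all $l,m$.

For $\varepsilon\equiv0$ this is (1.2). For $\varepsilon\equiv1$ it is equivalent to (1.1), by Remark 4.1. In the remaining case the two types alternate, and we call it the *mixed equation*.

**Theorem 1.2.** *For a quad-equation with arbitrary dependence on $(l,m)$, the following are equivalent.*

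1. *It has three pairwise gauge-inequivalent nondegenerate CABC systems.*
2. *It has infinitely many.*
3. *It is equivalent to (1.3), that is, to the dKdV, the lsG or the mixed equation.*

*These three families are mutually inequivalent.*

Hence only these three families have a nondegenerate CABC system with a genuine spectral parameter. To write down their Lax pair, put
$$
U_\varepsilon(x)=\begin{pmatrix}1&x\\ \varepsilon x&1\end{pmatrix},\qquad E_\varepsilon(x)=\frac{U_\varepsilon(x)}{1+\varepsilon x},\qquad W(a)=\begin{pmatrix}0&a\\1&0\end{pmatrix}.
$$

**Theorem 1.3.** *Let $a_l=\frac{\kappa-p_l}{1-\delta\kappa p_l}$ and $b_m=\frac{\kappa-q_m}{1-\delta\kappa q_m}$, where $\delta\kappa^2\neq1$ and $\kappa$ is such that all $a_l,b_m$ are finite and nonzero. Set*
$$
L=E_{\bar\varepsilon}(\bar u)\,E_{\bar\varepsilon}(-c/u)\,W(a_l),\qquad M=E_{\bar\varepsilon}(-c/u)\,W(b_m)\,E_\varepsilon(-u). \tag{1.4}
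$$
*Then $\tilde LM=\bar ML$ is equivalent to (1.3). If $\kappa'\ne\kappa$ and $\delta\kappa\kappa'\ne1$, no local gauge transformation relates the pairs with parameters $\kappa$ and $\kappa'$, even up to scalar factors.*

For $\varepsilon\equiv0$, (1.4) is the Lax pair of [10].

We can also list all nondegenerate systems, with or without a parameter. Call nonzero functions $a,b,c,\sigma,\tau$ of $(l,m)$ *admissible* if
$$
\begin{gathered}
\varepsilon\sigma^2=\varepsilon,\qquad \bar\varepsilon\tau^2=\bar\varepsilon,\qquad \delta a^2\ne1,\qquad \delta b^2\ne1,\\
a=\sigma\tau\tilde a,\qquad \sigma\bar b=\tau b,\qquad c\,(\sigma-\delta\tilde ab)=\sigma\tilde a-b .
\end{gathered}\tag{1.5}
$$

**Theorem 1.4.** *A quad-equation has a nondegenerate CABC system if and only if it is equivalent to*
$$
\frac{\hat\sigma\hat u-u}{1-\varepsilon\hat\sigma u\hat u}=\frac{\tilde\tau\tilde c\,\bar u-\bar c\,\tilde u}{\bar u\tilde u-\varepsilon\tilde\tau\bar c\tilde c} \tag{1.6}
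$$
*for some admissible functions. Up to gauge, all such systems are given by (3.1) and (3.4). Equation (1.6) is equivalent to an equation (1.3) if and only if*
$$
h:=\frac{\tau\tilde\sigma}{\bar\sigma\hat\tau}\equiv1 .
$$

**Theorem 1.5.** *If an autonomous CABC system is weakly nondegenerate, then $\mathsf A$ is equivalent to (1.1), to (1.2), or to the discrete Lotka–Volterra equation [8]*
$$
\tilde u\,(1+\hat u)=\bar u\,(1+u), \tag{1.7}
$$
*possibly with $l$ and $m$ interchanged.*

### 1.2 Notation and terminology

We write $x=x_{l,m}$, $\bar x=x_{l+1,m}$, $\tilde x=x_{l,m+1}$ and $\hat x=x_{l+1,m+1}$. As in [13], a *quad-equation* is given by an irreducible polynomial of degree one in each of its four variables.

Two equations are *equivalent* if they are related by Möbius transformations of the $u_{l,m}$. Two systems are *gauge equivalent* if they are related by Möbius transformations of the $v_{l,m}$. These transformations may depend on $(l,m)$. A *local* gauge transformation may in addition depend rationally on $u_{l+i,m+j}$ with $|i|,|j|\le R$, for some fixed $R$.

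Matrix identities are understood in $PGL_2$ unless they are called exact. A *Möbius function* is a rational function of degree exactly one.

### 1.3 Outline of the paper

Section 2 factorises an arbitrary CABC system, and Section 3 solves the resulting relation in the nondegenerate case. Section 4 completes the proofs of Theorems 1.2–1.4. Section 5 proves Theorem 1.5, and Section 6 contains concluding remarks. Appendix A defines the CABC property.

## 2 Matrix form of a CABC system

### 2.1 The tetrahedron property

Solve $\mathsf B$, $\mathsf C$ and $\mathsf S$ as Möbius transformations:
$$
\tilde v=M(u)\,v,\qquad \bar v=L(u,\bar u)\,v,\qquad \hat v=N(u,\bar u)\,\tilde v .
$$
By irreducibility, the determinants are not identically zero and the entries of each matrix have no common factor. So $L$ and $N$, as maps to $\mathbb P^3$, have degree exactly one in each variable. The CABC property says that
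$$
\tilde L(\tilde u,\hat u)=N(u,\bar u)\ \text{ on }\ \mathsf A=0,\qquad \bar M(\bar u)L(u,\bar u)=N(u,\bar u)M(u). \tag{2.1}
$$

**Proposition 2.1.** *Every CABC system has the tetrahedron property.*

*Proof.* The matrix $\bar ML=NM$ sends $v$ to $\hat v$. The left-hand expression has degree one in $u$, and the right-hand one has degree one in $\bar u$. This gives a quad-equation in $(u,\bar u,v,\hat v)$. In the same way, $LM^{-1}=\bar M^{-1}N$ gives one in $(u,\bar u,\bar v,\tilde v)$. ∎

### 2.2 One-parameter groups

Let $H_\varepsilon\subset PGL_2(\mathbb C)$ consist of the invertible points of the line $\{U_\varepsilon(x):x\in\mathbb P^1\}$. It is a divisible abelian group equal to its own centraliser, and
$$
U_\varepsilon(x)U_\varepsilon(-y)=U_\varepsilon(x\ominus y),\qquad x\ominus y=\frac{x-y}{1-\varepsilon xy}.
$$
Each of its nontrivial elements has the fixed-point set $F_\varepsilon$, where $F_0=\{\infty\}$ and $F_1=\{\pm1\}$. It is also the group of all Möbius maps preserving the form $dx/(1-\varepsilon x^2)$.

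Put $n_\varepsilon=\left(\begin{smallmatrix}0&1\\ \varepsilon&0\end{smallmatrix}\right)$. The function
$$
I_{\varepsilon,e}(g)=\operatorname{tr}(n_\varepsilon g\,n_eg^{-1})=\frac{\varepsilon g_{11}^2-\varepsilon e\,g_{12}^2-g_{21}^2+e\,g_{22}^2}{\det g} \tag{2.2}
$$
is constant on the double cosets $H_\varepsilon gH_e$. Its value at $W(a)$ is $1/a+\varepsilon ea$. We call a double coset $H_\varepsilon KH_e$ *transversal* if $K(F_e)\cap F_\varepsilon=\emptyset$.

**Lemma 2.2.**

(a) *If $KH_eK^{-1}\ne H_\varepsilon$, the factors $g\in H_\varepsilon$ and $g'\in H_e$ of $gKg'$ are unique.*

(b) *A transversal double coset contains some $W(a)$ with $a\ne0$ and $\varepsilon ea^2\ne1$.*

*Proof.* (a) Distinct lines through the identity meet nowhere else. Hence $H_\varepsilon\cap KH_eK^{-1}$ is trivial.

(b) The traceless matrices $n_\varepsilon$ and $Kn_eK^{-1}$ have no common eigenvector. So their commutator $J$ is invertible, and it anticommutes with both.

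Let $J_0=\operatorname{diag}(1,-1)$. An invertible matrix anticommuting with $n_\varepsilon$ has the form $g^2J_0=gJ_0g^{-1}$ with $g\in H_\varepsilon$. Moving $K$ within its double coset, we may therefore assume $J=J_0=K^{-1}JK$. Then $K$ is diagonal or antidiagonal.

If $K$ is diagonal, transversality forces $\varepsilon=1$ or $e=1$, and multiplication by $U_1(\infty)$ makes $K$ antidiagonal. Finally, $\varepsilon ea^2\ne1$ is the transversality condition for $W(a)$. ∎

### 2.3 Separation of variables

**Lemma 2.3.** *For any CABC system there are $\varepsilon_{l,m}\in\{0,1\}$, constant matrices $Y_{l,m}$ and a gauge with the following properties. Here $H=H_{\varepsilon_{l,m}}$ and $H'=H_{\varepsilon_{l,m-1}}$.*

(a) *$L=\lambda Y$ and $N=\nu\tilde Y$, where $\lambda(u,\bar u)\in H'$ and $\nu(u,\bar u)\in H$. The equation $\mathsf A$ is $\tilde\lambda=\nu$.*

(b) *The generic values of $\bar M$ and $\tilde YMY^{-1}$ lie in one double coset $HKH'$. If $KH'K^{-1}\ne H$, then*
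$$
\begin{gathered}
\bar M=\alpha(\bar u)K\beta(\bar u),\qquad \tilde YMY^{-1}=\gamma(u)K\eta(u),\\
\nu=\alpha(\bar u)\gamma(u)^{-1},\qquad\lambda=\beta(\bar u)^{-1}\eta(u),
\end{gathered}
$$
*where $\alpha,\gamma\in H$ and $\beta,\eta\in H'$ are each of the form $U(\text{Möbius function})$.*

*For an autonomous system, all choices can be made autonomous.*

*Proof.* (a) Fix a generic value of $\tilde u$. The variables $u,\bar u$ remain free, and (2.1) places $N(u,\bar u)$ on the line traced by $\hat u\mapsto\tilde L(\tilde u,\hat u)$. So $N$ and $\tilde L$ take their values in one line of $\mathbb P^3$.

Multiplying this line by the inverse of one of its invertible points gives a line spanned by the identity and a traceless matrix. That matrix is conjugate to a multiple of $n_0$ or $n_1$. The invertible points of the original line therefore form a set $XH_\varepsilon Y'$. A gauge transformation of $\hat v$ removes $X$. This can be done on all edges at once, because on the next edge it changes only the right factor.

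Both $\tilde\lambda=\nu$ and $\mathsf A=0$ determine $\hat u$ uniquely, so they are the same equation.

(b) By (2.1),
$$
\bar M(\bar u)\,\lambda(u,\bar u)=\nu(u,\bar u)\,\tilde YM(u)Y^{-1}.
$$
Fixing a generic $u$ gives the factorisation of $\bar M$, and fixing a generic $\bar u$ gives that of $\tilde YMY^{-1}$. The factors have degree one because $\lambda$ and $\nu$ do. Substituting back and applying Lemma 2.2(a) gives the formulas for $\nu$ and $\lambda$. ∎

In this gauge, the constant solutions of $\mathsf C_{l,m}$ are the pairs $(v,\bar v)$ with $\bar v=Yv\in F_{\varepsilon_{l,m-1}}$. Hence $\mathsf C_{l-1,m},\mathsf C_{l,m}$ have no common constant solution exactly when $H_{\varepsilon_{l,m-1}}YH_{\varepsilon_{l-1,m-1}}$ is transversal. If $HKH'$ is not transversal, then $\bar{\mathsf B}$ has a constant solution. So in a nondegenerate system the double cosets of all $Y$ and all $K$ are transversal.

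**Remark 2.4.** Let $y=y_{l,m}(u)$ be arbitrary Möbius functions with $uy$ nonconstant. Then
$$
\hat u\tilde y=u\bar y,\qquad \tilde v\hat v\,u\bar y=1,\qquad v\tilde v\,uy=1,\qquad v\bar v\,\bar uy=1
$$
is a CABC system, with constant solutions alternating between $0$ and $\infty$. The second system of [12] takes this form after the substitution $v\mapsto\kappa^{-1/2}v$. Its parameter is therefore removable, which is one of the standard signs of a fake Lax pair [6].

The first system of [12] is nondegenerate for generic $\kappa$. Put $r_l=1+\kappa/p_l^2$. The constant solutions of its $\mathsf C_{l,m}$ are $(0,\infty)$ and $(r_l,1)$, and these do not concatenate. Its matrix $M$ has rank one at $u=0,\ q_m/p_l,\ p_l/q_m,\ \infty$, with kernels $\infty,0,r_l,1$ and images $r_l,1,\infty,0$. A constant solution would have to match the kernel or the image at all four points, which is impossible.

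## 3 Lattice structure of nondegenerate systems

In Sections 3.1 and 3.2 we assume only that the double cosets of all $Y$ and $K$ are transversal.

### 3.1 Reduction to one site

At the site $(l,m)$ write
$$
(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)=(\varepsilon_{l,m},\ \varepsilon_{l-1,m},\ \varepsilon_{l-1,m-1},\ \varepsilon_{l,m-1}),
$$
and let $U^i=U_{\varepsilon_i}$. By Lemma 2.2(b), $Y=gW(a)g'$. We remove $g'$ by a gauge transformation of $v$ and absorb the left factors into $\lambda$ and $\nu$. We also choose $K=W(\bar b)$.

Lemma 2.3 now provides four Möbius functions $x_1,\dots,x_4$ of $u$ at each site, such that
$$
\begin{gathered}
L=U^4(\bar x_3)U^4(-x_4)W(a),\qquad N=U^1(-\bar x_2)U^1(x_1)W(\tilde a),\\
M=U^2(-x_2)W(b)U^3(-x_3),\qquad \mathsf A:\ \ \hat x_3\ominus x_1=\tilde x_4\ominus\bar x_2 .
\end{gathered}\tag{3.1}
$$
It also gives a second expression,
$$
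M=W(\tilde a)\,U^1(-x_1)W(\bar b)U^4(-x_4)\,W(a). \tag{3.2}
$$
The two expressions for $M$ agree if and only if
$$
U^1(x_1)\,W(\tilde a)U^2(-x_2)W(b)=W(\bar b)U^4(-x_4)W(a)\,U^3(x_3). \tag{3.3}
$$
Conversely, (3.1) and (3.3) imply (2.1). We shall use the exact formula
$$
W(a)U_e(-x)W(b)=\begin{pmatrix}a&-e\,abx\\-x&b\end{pmatrix}.
$$

Two kinds of operation preserve (3.1)–(3.3) and the gauge class.

- **Scalings.** Choose $s_{l,m}\neq0$ with $\varepsilon s^2=\varepsilon$, and label $s_1,\dots,s_4$ like the $\varepsilon_i$. The gauge transformation $v\mapsto s_3v$ gives $x_i\mapsto s_ix_i$, $a\mapsto s_3s_4a$ and $b\mapsto s_2s_3b$.
- **Flips**, available when $\varepsilon\equiv1$. We have $U_1(x)W(1)=U_1(1/x)$ and $W(1)W(a)W(1)=W(1/a)$. So any single $a_{l,m}$ or $b_{l,m}$ may be replaced by its inverse; for $a_{l,m}$ this uses the gauge transformation $v_{l,m}\mapsto1/v_{l,m}$. At a given site, flipping $\tilde a,\ b,\ a,\ \bar b$ inverts the pair $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_4)$, $(x_4,x_1)$, respectively.

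### 3.2 Solution of the site relation

**Proposition 3.1.** *The function $\varepsilon$ depends only on the parity of $l+m$. After flips, at every site*
$$
x_3=\sigma x_1,\qquad x_4=\tau x_2,\qquad x_1x_2=c, \tag{3.4}
$$
*with admissible $a,b,c,\sigma,\tau$. Conversely, (3.4) with admissible functions solves (3.3).*

*Proof.* **Step 1: opposite corners.** Applying $I_{\varepsilon_1,\varepsilon_3}$ to (3.3) gives $f(x_2)=f^*(x_4)$, where
$$
f(x)=\frac{\varepsilon_1\tilde a^2+\varepsilon_3b^2-(1+\varepsilon_1\varepsilon_2\varepsilon_3\tilde a^2b^2)x^2}{\tilde ab\,(1-\varepsilon_2x^2)} .
$$
The function $f^*$ is obtained by replacing $(\tilde a,b,\varepsilon_2)$ with $(\bar b,a,\varepsilon_4)$.

If $\varepsilon_2=1$, the numerator of $f$ at $x^2=1$ equals $-(1-\varepsilon_1\tilde a^2)(1-\varepsilon_3b^2)$, which is nonzero. So in all cases $f$ has degree two, critical points $0,\infty$ and pole set $F_{\varepsilon_2}$. The same holds for $f^*$ with $F_{\varepsilon_4}$.

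The Möbius map $x_2\mapsto x_4$ therefore preserves $\{0,\infty\}$ and sends $F_{\varepsilon_2}$ onto $F_{\varepsilon_4}$. Hence $\varepsilon_2=\varepsilon_4$. Moreover, either $x_4=\tau x_2$ with $\varepsilon_2\tau^2=\varepsilon_2$, or $\varepsilon_2=1$ and $x_4=\pm1/x_2$.

Relation (3.3) can also be written as
$$
U^2(x_2)\,W(\tilde a)U^1(-x_1)W(\bar b)=W(b)U^3(-x_3)W(a)\,U^4(x_4).
$$
The same argument gives $\varepsilon_1=\varepsilon_3$ and the analogous alternative for $x_3$ and $x_1$. Thus $\varepsilon_1=\varepsilon_3=\varepsilon$ and $\varepsilon_2=\varepsilon_4=\bar\varepsilon$.

If $\varepsilon=0$, then $f$ and $f^*$ vanish only at $0$, which excludes $x_4=\pm1/x_2$. Likewise $\bar\varepsilon=0$ excludes $x_3=\pm1/x_1$. So inversions can occur only when $\delta=1$.

With $w=x_1x_2$, relation (3.3) now reads
$$
\begin{pmatrix}\tilde a-w&b(x_1-\bar\varepsilon\tilde ax_2)\\ \varepsilon\tilde ax_1-x_2&b(1-\delta\tilde aw)\end{pmatrix}\propto
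\begin{pmatrix}\bar b(1-\delta ax_3x_4)&\bar b(x_3-\bar\varepsilon ax_4)\\ \varepsilon ax_3-x_4&a-x_3x_4\end{pmatrix}. \tag{3.5}
$$
On the left, the ratio of the diagonal entries is a Möbius function of $w$. On the right, it is a Möbius function of $x_3x_4$. Put $z=x_1/x_2$.

**Step 2: removing inversions when $\delta=1$.** Flipping $\tilde a$ switches both alternatives of Step 1, so we may assume $x_4=\tau x_2$. Suppose that $x_3=\pm1/x_1$. Then $x_3x_4=\pm1/z$, so $w$ is a Möbius function of $z$. In particular, $w$ and $z$ have the same degree in $x_1$.

Write $x_2=\mu(x_1)$. The degree of $w$ is less than two exactly when $\mu(0)=\infty$ or $\mu(\infty)=0$. The degree of $z$ is less than two exactly when $\mu(0)=0$ or $\mu(\infty)=\infty$. These two conditions exclude each other, so both degrees equal two.

The field $\mathbb C(w)=\mathbb C(z)$ thus has index two in $\mathbb C(x_1)$. It contains $x_1^2=wz$ and $x_2^2=w/z$, so $\mathbb C(x_1^2)=\mathbb C(x_2^2)$. Comparing critical points shows that $\mu$ preserves $\{0,\infty\}$. Then $w$ or $z$ is constant, a contradiction. Hence $x_3=\sigma x_1$.

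**Step 3: the product $w$ is constant.** For $\delta=0$, the diagonal entries of (3.5) give $(\tilde a-w)(a-\sigma\tau w)=b\bar b$. So $w$ is constant.

Let $\delta=1$, and suppose that neither $w$ nor $z$ is constant. The diagonal entries give an identity of Möbius functions of $w$, so the proportionality factor in (3.5) is constant. Since $x_1$ and $x_2$ are linearly independent, the $(2,1)$ entry shows that the right side is $\tau$ times the left and that $\sigma a=\tau\tilde a$. The $(1,1)$ entry gives $\bar b=\tau\tilde a$ and $\sigma a\bar b=1$. Therefore $\tilde a^2=1$, which is excluded.

So $w$ or $z$ is constant. Flipping both $\tilde a$ and $\bar b$ inverts $x_2$ and $x_4$, and so exchanges $w$ and $z$. This proves (3.4) at any one site.

Flipping both $a$ and $\tilde a$, or both $b$ and $\bar b$, inverts all four $x_i$ and preserves the form (3.4). Each site therefore prescribes only the flip of $\tilde a$ relative to $a$, and that of $\bar b$ relative to $b$. We meet all these prescriptions by induction along each column and each row.

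**Step 4: the coefficients.** Now $w=c\ne0$. The diagonal entries of (3.5) are constant and not both zero, and $x_1,x_2$ are linearly independent. The factor is again $\tau$, and (3.5) is equivalent to
$$
\begin{gathered}
\sigma\bar b=\tau b,\qquad \bar\varepsilon a\bar b=\bar\varepsilon\tilde ab,\qquad \varepsilon\sigma a=\varepsilon\tau\tilde a,\\
\bar b(1-\delta\sigma\tau ac)=\tau(\tilde a-c),\qquad a-\sigma\tau c=\tau b(1-\delta\tilde ac).
\end{gathered}
$$
If $\delta=1$, the third relation gives $a=\sigma\tau\tilde a$. If $\delta=0$, then $a=\sigma\tau c+\sigma\bar b=\sigma\tau\tilde a$. In both cases the last relation becomes the formula for $c$ in (1.5).

Conversely, substituting (1.5) verifies all five relations. ∎

We call (3.1) together with (3.4) a *normal form*. Taking $x_1$ as the new variable $u$ turns $\mathsf A$ into (1.6).

### 3.3 Normal forms are nondegenerate

Take any admissible functions. By (1.5), $1-\delta\sigma\tilde ab\ne0$, and
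$$
b+\sigma c=\frac{\sigma\tilde a(1-\delta b^2)}{1-\delta\sigma\tilde ab},\qquad 1+\delta\sigma bc=\frac{1-\delta b^2}{1-\delta\sigma\tilde ab},\qquad 1-\delta c^2=\frac{(1-\delta\tilde a^2)(1-\delta b^2)}{(1-\delta\sigma\tilde ab)^2}. \tag{3.6}
$$
All three quantities are nonzero.

The formulas (3.1) for $\mathsf A$, $L$ and $N$ have degree one in each variable, so they define quad-equations. By Proposition 3.1 they satisfy (2.1). The condition $\delta a^2\ne1$ excludes constant solutions of two consecutive equations $\mathsf C$.

For $\mathsf B$, multiply out:
$$
M=-x_2\begin{pmatrix}1&0\\0&\bar\varepsilon b\end{pmatrix}-x_3\begin{pmatrix}\varepsilon b&0\\0&1\end{pmatrix}+\begin{pmatrix}0&b+\sigma c\\1+\delta\sigma bc&0\end{pmatrix}.
$$
The functions $x_2,x_3,1$ are linearly independent. So a constant solution must satisfy the bilinear equation of each of the three matrices separately. The first two span all diagonal matrices, which forces $(v,\tilde v)=(0,0)$ or $(\infty,\infty)$. By (3.6), the third excludes both.

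The system is therefore nondegenerate. This proves the first two assertions of Theorem 1.4.

## 4 The spectral parameter

### 4.1 Proof of Theorem 1.3

We have $(a_l-b_m)/(1-\delta a_lb_m)=c_{l,m}$. So $a_l,b_m,c$ and $\sigma=\tau=1$ are admissible, and (1.4) is the corresponding normal form.

Put $y=c/u$. Since $\tau=1$, relation (3.3) is exact, and it remains exact when each $U$ is replaced by $E$. The identity $E_\varepsilon(x)E_\varepsilon(-x')=E_\varepsilon(x\ominus x')$ is also exact. With $X=W(a_l)E_{\bar\varepsilon}(-y)W(b_m)E_\varepsilon(-u)$, we obtain the exact identities
$$
\tilde LM=E_\varepsilon(\hat u)E_\varepsilon(-\tilde y)\,X,\qquad \bar ML=E_\varepsilon(-\bar y)E_\varepsilon(u)\,X .
$$
They agree if and only if $\hat u\ominus u=\tilde y\ominus\bar y$, which is (1.3).

Now let primes refer to $\kappa'$. Suppose that a local $g$ satisfies $L'=\bar gLg^{-1}$ and $M'=\tilde gMg^{-1}$ on solutions of (1.3).

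Fix $(l,m)$. The values of $u$ on the row and the column through $(l,m)$ are free initial data. The values in each of the four half-planes $i\le l$, $i\ge l$, $j\le m$, $j\ge m$ are rational functions of the initial data in that half-plane.

Iterating $L'=\bar gLg^{-1}$ expresses $g_{l,m}$ through $g_{l-R,m}$ and the $u_{i,m}$ with $i\le l$. So $g_{l,m}$ depends only on the initial data with $i\le l$. The same argument applies in the other three directions, so $g_{l,m}$ depends on $u_{l,m}$ alone. Then $\tilde g(\tilde u)=M'(u)g(u)M(u)^{-1}$ shows that every $g_{l,m}$ is constant.

Consequently $U_{\bar\varepsilon}(x)W(a_l')=\bar g\,U_{\bar\varepsilon}(x)W(a_l)g^{-1}$ for all $x$. Comparing with $x=0$ shows that $\bar g$ centralises $H_{\bar\varepsilon}$. Hence $g\in H_\varepsilon$ at every site, and $W(a_l')\in H_{\bar\varepsilon}W(a_l)H_\varepsilon$. By (2.2),
$$
1/a_l'+\delta a_l'=1/a_l+\delta a_l .
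$$
This means $\kappa'=\kappa$ or $\delta\kappa\kappa'=1$. ∎

Together with Section 3.3, this also proves (3)⇒(2) in Theorem 1.2.

**Remark 4.1.** Let $\varphi(x)=(1-x)/(1+x)$. For $\varepsilon\equiv1$ we have $\varphi(x\ominus y)=\varphi(x)/\varphi(y)$, and
$$
\varphi(c/u)=\frac{\varphi(q_m)-\varphi(p_l)\varphi(u)}{\varphi(p_l)-\varphi(q_m)\varphi(u)}.
$$
So (1.3) is (1.1) for $\varphi(u),\varphi(p_l),\varphi(q_m)$. Every equation (1.1) with $p_lq_m(p_l^2-q_m^2)\ne0$ arises in this way, after a common rescaling of its parameters to avoid the value $-1$.

### 4.2 Comparison of two systems

For a normal form put $\omega_i=dx_i/(1-\varepsilon_ix_i^2)$. Then $\omega_3=\sigma\omega_1$ and $\omega_4=\tau\omega_2$. A scaling acts by
$$
\omega_i\mapsto s_i\omega_i,\qquad \sigma\mapsto\sigma s_3/s_1,\qquad \tau\mapsto\tau s_4/s_2,
$$
and it leaves $h$ unchanged.

**Lemma 4.2.** *Take two normal forms of the same equation, and mark the second by primes. Then $\varepsilon'=\varepsilon$. After a scaling of the second, at every site*
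$$
\omega_i'=\omega_i,\qquad\sigma'=\sigma,\qquad\tau'=\tau,\qquad 1/c'+\delta c'=1/c+\delta c .
$$
*If in addition $a'\equiv a$ and $b'\equiv b$, the two systems coincide.*

*Proof.* Differentiating $\mathsf A$ gives
$$
\hat\omega_3-\tilde\omega_4+\bar\omega_2-\omega_1=0 .
$$
On the hypersurface $\mathsf A=0$, the differentials $du,d\bar u,d\tilde u,d\hat u$ satisfy only one linear relation up to a factor. So the four ratios $\omega'/\omega$ in this relation are equal. Each depends on a different variable, so their common value is a constant $s_{l,m}$.

The form $\omega_1$ has one double pole if $\varepsilon=0$, and two simple poles with residues $\pm\frac12$ if $\varepsilon=1$. Hence $\varepsilon'=\varepsilon$ and $\varepsilon s^2=\varepsilon$. A scaling now gives $\omega_i'=\omega_i$, and therefore $\sigma'=\sigma$ and $\tau'=\tau$.

In the coordinate $x=x_1$, the vector fields dual to $\omega_1$ and $\omega_2$ are
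$$
(1-\varepsilon x^2)\,\partial_x\qquad\text{and}\qquad(\bar\varepsilon c-x^2/c)\,\partial_x .
$$
Their Killing product in $\mathfrak{sl}_2$ is a fixed multiple of $1/c+\delta c$, and it is invariant under Möbius changes of coordinate. This gives the relation between $c$ and $c'$.

If also $a'\equiv a$ and $b'\equiv b$, then $c'=c$ by (1.5). The Möbius map $x_1\mapsto x_1'$ then preserves both forms. It therefore lies in $H_\varepsilon$ and fixes the points with $x^2=\bar\varepsilon c^2$. These points are outside $F_\varepsilon$ by (3.6), so the map is the identity. ∎

In particular, $\varepsilon$ and $h$ are invariants of the equation. So the three families in Theorem 1.2 are inequivalent, and any equation equivalent to (1.3) has $h\equiv1$.

Conversely, suppose $h\equiv1$. The equations $s_1/s_3=\sigma$ and $s_2/s_4=\tau$ are posed on two diagonal square lattices, and $h=1$ is their compatibility condition around an elementary cell. They therefore have a solution, which can be taken with $s=\pm1$ wherever $\varepsilon=1$.

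After this scaling, $\sigma=\tau=1$, so $a=a_l$ and $b=b_m$. Then (1.6) is (1.3) with $p_l=-a_l$ and $q_m=-b_m$. This completes the proof of Theorem 1.4.

### 4.3 Proof of Theorem 1.2

Only (1)⇒(3) remains. Assume that $h\ne1$ at some site. We show that there are at most two gauge classes.

Compare two normal forms as in Lemma 4.2. By (1.5), $\xi_l=a'/a$ is independent of $m$, and $\zeta_m=b'/b$ is independent of $l$.

**The case $\delta=0$.** Put $\chi=\sigma\tilde a/b$. By (1.5),
$$
\chi=\frac{\tau\tilde a}{\bar b},\qquad\bar\chi=\frac{\bar\sigma\hat a}{\bar b},\qquad\tilde\chi=\frac{\tilde a}{\tilde\sigma\hat b},\qquad\hat\chi=\frac{\hat a}{\hat\tau\hat b},
$$
so that
$$
h=\frac{\chi\hat\chi}{\bar\chi\tilde\chi}. \tag{4.1}
$$
Since $c=\tilde a-b/\sigma$ and $c'=c$, we have $(\xi_l-1)\chi_{l,m}=\zeta_m-1$.

If no $\xi_l$ equals $1$, then $\chi$ is a function of $l$ times a function of $m$, which gives $h\equiv1$. So some $\xi_l$ equals $1$. Then all $\zeta_m$ equal $1$, and hence so do all $\xi_l$. By Lemma 4.2 there is only one gauge class.

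**The case $\delta=1$.** Here $\sigma,\tau=\pm1$ and $\varphi(c)=\varphi(\tilde a)\varphi(b)^{-\sigma}$. Since $c'=c^{\pm1}$, we also have $\varphi(c')^2=\varphi(c)^2$. Put
$$
P=\frac{\varphi(a')^2}{\varphi(a)^2},\qquad Q=\frac{\varphi(b')^2}{\varphi(b)^2}.
$$
Using (1.5) and $\varphi(-x)=1/\varphi(x)$, we obtain at every site
$$
\tilde P=Q^\sigma=\bar Q^{\tau},\qquad P=Q^\tau=\bar Q^{\sigma}. \tag{4.2}
$$
Going around one cell gives
$$
\bar Q=\hat P^{\bar\sigma}=\hat Q^{\bar\sigma\hat\tau}=\tilde P^{\bar\sigma\hat\tau\tilde\sigma}=\bar Q^{h}.
$$
At a site with $h=-1$, this forces $\bar Q=\pm1$. By (4.2), all $P$ and $Q$ then equal this one sign. The sign is multiplicative under successive comparisons, so among any three systems there are two with $P\equiv Q\equiv1$.

For these two, $a'=a^{\pm1}$ and $b'=b^{\pm1}$. Since $a^2,b^2\neq1$, the first exponent depends only on $l$ and the second only on $m$. Flipping a whole column of $a$'s or a whole row of $b$'s inverts all four $x_i$ at the sites concerned. This preserves the normal form, the $\omega_i$, $\sigma$ and $\tau$.

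We may therefore arrange $a'\equiv a$ and $b'\equiv b$. By Lemma 4.2 the two systems are gauge equivalent. ∎

**Remark 4.3.** For $\varepsilon\equiv0$, take any function $\chi_{l,m}\ne0,1$. Put $b=1$, solve $a\tilde a=\chi^2$ along each column, and set $\sigma=\tau=\chi/\tilde a$ and $c=\tilde a(1-1/\chi)$. These functions are admissible, and $h$ is given by (4.1). So even nondegenerate CABC equations can contain an arbitrary function of two variables. The additive form $q_m-p_l$ in (1.2) is forced by the spectral parameter.

## 5 Autonomous systems

We prove Theorem 1.5. Apply Lemma 2.3 with constant $\varepsilon$, $Y$ and $K$, and write $H=H_\varepsilon$ and $F=F_\varepsilon$.

If $Y$ mapped a nonempty subset of $F$ onto itself, a row would have a constant solution. If $K$ did, a column would have one. So neither does. In particular $K$ does not normalise $H$, and Lemma 2.3(b) gives
$$
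Y\alpha K\beta=\gamma K\eta Y,\qquad \mathsf A:\ \ \alpha(\bar u)\beta(\hat u)=\gamma(u)\eta(\tilde u). \tag{5.1}
$$
In the first relation, all four factors are evaluated at the same $u$.

**Both double cosets are transversal.** Section 3 provides a normal form with constant $\varepsilon$. Since $\mathsf A$ is the same on every cell, the proof of Lemma 4.2 gives $\omega_i=s_i\Omega_i$, with forms $\Omega_i$ independent of the site. Thus $\sigma=\sigma_0s_3/s_1$ and $\tau=\tau_0s_4/s_2$ for constants $\sigma_0,\tau_0$, and so $h\equiv1$. By Theorem 1.4, $\mathsf A$ is equivalent to (1.1) or (1.2).

**One double coset is not transversal.** The substitution
$$
(Y,K,\alpha,\beta,\gamma,\eta)\mapsto(K,Y,\eta,\beta^{-1},\gamma^{-1},\alpha)
$$
preserves the first relation of (5.1) and interchanges $\bar u$ and $\tilde u$ in $\mathsf A$. We may therefore assume that $Y$ sends a point of $F$ into $F$.

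Since $Y$ preserves no nonempty subset of $F$, the set $F$ has two points. Conjugate so that $H$ is the diagonal group, with $Y(\infty)=0$ and $Y(0)\ne0,\infty$. The off-diagonal entries of $K$ are nonzero, because $K$ fixes neither $0$ nor $\infty$.

Constant diagonal factors of $Y$ and $K$ can be absorbed into $\alpha,\beta,\gamma,\eta$ without changing $\mathsf A$. So we may take
$$
Y=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad K=\begin{pmatrix}k&1\\1&k'\end{pmatrix}.
$$
Identify $\alpha$ with $\operatorname{diag}(\alpha,1)$, and similarly for the other factors. Then
$$
\alpha K\beta=\begin{pmatrix}k\alpha\beta&\alpha\\ \beta&k'\end{pmatrix},\qquad
Y\alpha K\beta Y^{-1}=\begin{pmatrix}k'-\beta&\beta\\ \alpha+k'-k\alpha\beta-\beta&k\alpha\beta+\beta\end{pmatrix}.
$$
These two matrices have equal determinants and lie in the same double coset. So the products of their off-diagonal entries are equal, which gives
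$$
\beta\,(1+k\alpha)=k'.
$$
Since $\alpha$ and $\beta$ are nonconstant, $kk'\ne0$. The second matrix is now $\beta K\alpha$, so $\gamma=\beta$ and $\eta=\alpha$ by Lemma 2.2(a).

Taking $k\alpha$ as the new variable $u$, we have $\beta=k'/(1+u)$, and $\mathsf A$ becomes (1.7). ∎

Equation (1.7) does occur. Reading the last computation backwards with $k'=1$ and $k\ne0,1$ gives a CABC system with
$$
\tilde v=\frac{u\,(kv+1+u)}{k\,(v+1+u)}.
$$
This equation has no constant solution, and $Y$ preserves no nonempty subset of $F$. So the system is weakly nondegenerate.

## 6 Concluding remarks

We have determined all nondegenerate CABC systems. Requiring a spectral parameter singles out the dKdV, lsG and mixed equations, with exactly the non-autonomous freedom $p_l,q_m$.

We have not found the mixed equation in the literature, but it is related to a known one. Suppose that $z_{l,m}$ satisfies
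$$
(z-\hat z)(\bar z-\tilde z)=c\,(1-\varepsilon\bar z\tilde z)(1-\bar\varepsilon z\hat z).
$$
Then $u=(\bar z-\tilde z)/(1-\varepsilon\bar z\tilde z)$ solves (1.3), because $c/u=(z-\hat z)/(1-\bar\varepsilon z\hat z)$. In the mixed case, the equation for $z$ is the rhombic $H1^\epsilon$ equation of [2, 16]. The mixed equation is thus a non-potential form of $H1^\epsilon$, in the same way that (1.2) is a non-potential form of $H1$ [11].

Two questions remain open. We have not classified the degenerate non-autonomous systems. Also, for equations (1.6) with $h\not\equiv1$, we have excluded only a spectral parameter in a nondegenerate CABC system. We have not proved that these equations fail other tests of integrability.

## Appendix A. Consistency around a broken cube property

We follow [10, 12]. At each $(l,m)\in\mathbb Z^2$, consider the equations
$$
\mathsf A(u,\bar u,\tilde u,\hat u)=0,\qquad\mathsf S(u,\bar u,\tilde v,\hat v)=0,\qquad\mathsf B(u,v,\tilde v)=0,\qquad\mathsf C(u,\bar u,v,\bar v)=0 .
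$$
Here $\mathsf A,\mathsf S,\mathsf C$ are quad-equations in the sense of Section 1.2. The polynomial $\mathsf B$ is irreducible, of degree one in each of $v$ and $\tilde v$, and of any positive degree in $u$. The system is *autonomous* if the coefficients do not depend on $(l,m)$.

Given $u,\bar u,\tilde u,v$, the equations $\mathsf A,\mathsf B,\mathsf C$ determine $\hat u,\tilde v,\bar v$. Each of the three equations
$$
\mathsf S(u,\bar u,\tilde v,\hat v)=0,\qquad \bar{\mathsf B}(\bar u,\bar v,\hat v)=0,\qquad \tilde{\mathsf C}(\tilde u,\hat u,\tilde v,\hat v)=0
$$
then determines $\hat v$. If the three resulting rational functions agree at every site, the system is a *CABC system* of the equation $\mathsf A$. It has the *tetrahedron property* if it implies a quad-equation in $(u,\bar u,v,\hat v)$ and another in $(u,\bar u,\bar v,\tilde v)$.
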